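\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\mathring{\nabla}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Horizons of static multi-black holes]{On the regularity of the horizons of static multi-black holes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
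We study the horizons of the Majumdar--Papapetrou multi-black holes in spacetime dimension $d\ge5$.
Earlier computations for coaxial and for generic configurations show a loss of smoothness.
We prove that no choice of positions and masses avoids it. A finite configuration of two or more black holes
always has a horizon across which the metric has no $C^3$ extension. For $d\ge7$ it always has a horizon
across which there is no $C^2$ extension. The extensions are not assumed to have any symmetry.

We also find the exact differentiability class of each horizon in every configuration, finite or infinite,
and we classify the smooth horizons. For $d\ge6$ a black hole with neighbours can have a horizon of
arbitrarily high finite differentiability, but never a smooth one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The Majumdar--Papapetrou solution \cite{Maj47,Pap47,Mye87} of the Einstein--Maxwell equations in
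spacetime dimension $d$ is given by the metric and the Maxwell field
\begin{equation}\label{eq_MP}
g=-H^{-2}dt^2+H^{2/p}\,dx\cdot dx,\qquad F=dt\wedge d(H^{-1}),\qquad p:=d-3,
\end{equation}
where $x\in\R^{d-1}$ and
\begin{equation}\label{eq_H}
H(x)=1+\sum_{j\in I}\frac{m_j}{|x-x_j|^{p}},\qquad m_j>0.
\end{equation}
The distinct points $x_j$ are called the centres, and the spacetime is
$M=\R\times(\R^{d-1}\setminus\{x_j:j\in I\})$. Each centre represents the horizon of an extremally charged black hole,
and the black holes are held in equilibrium by their electric repulsion.
The solution is asymptotically flat when $I$ is finite. We also allow $I$ to be countably infinite, in which case we
assume that the centres do not accumulate and that the series \eqref{eq_H} converges.

These solutions are a basic case in the black hole uniqueness problem. Together with the Reissner--Nordstr\"om
family they exhaust, under suitable global hypotheses, the asymptotically flat static black holes
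of the theory (see \cite{GIS02,KL18,Luc21}).
For $d=4$ Hartle and Hawking \cite{HH72} showed that the horizons are analytic.

\medskip
\noindent
Our subject is the case $d\ge5$, which we assume from now on. Gibbons, Horowitz and Townsend \cite{GHT95}
suggested that the horizons are then not smooth. Welch \cite{Wel95} confirmed this for black holes on a
common axis, showing that the metric of two black holes is not $C^4$. Candlish and Reall \cite{CR07}
sharpened the coaxial analysis. They found that the metric is generically $C^2$ but not $C^3$ for $d=5$,
and that it is $C^1$ but not $C^2$ for $d\ge6$ (see also \cite{KIMT14}).
The first terms of the metric near a horizon were later computed for coplanar \cite{GKRS14} and for general
\cite{Gow14} positions of the centres, and generically they show the same differentiability.

These results do not decide whether a regular static multi-black hole exists. The singular terms
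can be cancelled by tuning the positions and the masses. For $d=5$ a symmetric arrangement makes one horizon
analytic, and an infinite chain makes all of them analytic \cite{CR07}. Off the axis there is much more room for tuning.
Moreover, the $C^3$ obstruction for $d=5$ was obtained only for extensions that preserve the symmetries of the
exterior. The case of general extensions is left open in \cite[Section~5]{CR07}.
The purpose of this paper is to treat all configurations and all extensions.

We say that the horizon at $x_i$ is \emph{of class $C^k$} if at least one causal geodesic falling into $x_i$
can be continued in some extension of $(M,g)$ with a $C^k$ metric (Definition~\ref{def_extension}).
The extension need not be static, and it need not solve any equation.
Our main result, which follows from Proposition~\ref{prop_finite}, shows that tuning cannot make all the horizons regular.

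\begin{theorem}\label{thm_main}
Let $d\ge5$, and suppose that there are finitely many, and at least two, centres.
\begin{enumerate}[label=(\alph*)]
\item If $x_i$ is a vertex of the convex hull of the centres, then the horizon at $x_i$ is not of class $C^3$.
Neither is there an extension across it in which $g$ is $C^2$ and $F$ is $C^1$.
\item If $d\ge7$, then at least one horizon is not of class $C^2$.
\end{enumerate}
\end{theorem}

\noindent
Thus the single black hole is the only asymptotically flat member of the family that solves the
Einstein--Maxwell equations in the classical sense across its horizon.
Part (a) is optimal for $d=5$, where every horizon is of class $C^2$. Part (b) is optimal as well,
since every horizon is of class $C^1$. For $d=6$ we do not know whether the metric alone can be $C^2$ at all
the horizons of a finite configuration.

\medskip
\noindent
We can also read off the exact regularity of each individual horizon. Expand the potential of the other black
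holes around $x_i$ as
\begin{equation}\label{eq_multipoles}
h_i(x):=H(x)-\frac{m_i}{|x-x_i|^p},\qquad h_i(x_i+r\omega)=\sum_{\ell\ge0}r^\ell\, Y_\ell(\omega),
\end{equation}
where $Y_\ell$ is a spherical harmonic of degree $\ell$ on the unit sphere $\Sph=\Sph^{p+1}$.
We call a degree $\ell$ \emph{singular} if it is not divisible by $p$. The next result is contained in
Proposition~\ref{prop_criterion}.

\begin{theorem}\label{thm_criterion}
Let $k\ge1$. The horizon at $x_i$ is of class $C^k$ if and only if
\begin{equation}\label{eq_condition}
\begin{cases}
Y_\ell=0 &\text{for all singular $\ell$ with } 2\le\ell<p(k-1),\\
Y_1=0 &\text{in case } k\ge3.
\end{cases}
\end{equation}
\end{theorem}

\noindent
We call a horizon \emph{smooth} if it is of class $C^k$ for every $k$.
Propositions~\ref{prop_smooth} and~\ref{prop_design} give the following classification.

\begin{theorem}\label{thm_smooth}
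Consider finite or infinite configurations with at least two centres.
\begin{enumerate}[label=(\alph*)]
\item If $d\ge6$, then no horizon is smooth.
\item If $d=5$, then the horizon at $x_i$ is smooth if and only if the centres and the masses are invariant
under $x\mapsto 2x_i-x$. All the horizons are smooth if and only if the centres are $x_0+ja$, $j\in\Z$,
for some vector $a\neq0$, and $m_{j+2}=m_j$ for all $j$.
\item For every $d\ge5$ and every $k$ there is a finite configuration in which one horizon is of class $C^k$.
\end{enumerate}
\end{theorem}

\noindent
The chains in (b) appear in \cite{Mye87,CR07}, and the theorem shows that they are the only smooth multi-black
holes in the family. Part (c) is in contrast with the coaxial case, where no tuning improves on $C^1$ when $d\ge6$ \cite{CR07}.
The idea of gaining derivatives by cancelling multipoles goes back to \cite{BHKT94,Wel95}.

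\medskip
\noindent
The proofs run as follows. As in \cite{CR07,GKRS14,Gow14} we use Gaussian null coordinates, in which the
affine distance $\lambda$ to the horizon behaves like $r^p$. Those papers solve the geodesic equations for the first few orders.
We construct the coordinates from the eikonal equation instead. This gives a convergent splitting of the metric into an
analytic part and a singular part, in which the multipole $Y_\ell$ contributes $\lambda^{1+\ell/p}$ times its trace-free Hessian.
The dipole has no such term, but it shows up in the Ricci tensor. In both cases the curvature, or one of its covariant derivatives,
blows up along the infalling geodesics, and no choice of extension can remove this.

It remains to prove that some singular coefficient is different from zero. For the dipole this follows from convexity.
For Theorem~\ref{thm_main}(b) we use a sum rule, Lemma~\ref{lem_sum_rule}, which expresses the
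interaction energy of the configuration through the multipoles of degrees two and three.
For Theorem~\ref{thm_smooth}(a) we continue $h_i$ along a complex line and compare the orders of its singularities.

\medskip
\noindent
Section~\ref{sec_pre} fixes the definitions and collects two elementary lemmas. The expansion at a horizon is derived
in section~\ref{sec_expansion}, and Theorem~\ref{thm_criterion} is proved in section~\ref{sec_criterion}.
Theorems~\ref{thm_main} and~\ref{thm_smooth} are proved in section~\ref{sec_singular}.
Section~\ref{sec_open} concerns black hole uniqueness and the questions that remain open.

\section{Preliminaries}\label{sec_pre}

\noindent
With the normalization in \eqref{eq_MP}, the Einstein--Maxwell equations are $dF=d{*F}=0$ and
\begin{equation}\label{eq_Einstein}
\Ric_{ab}=\frac{p+1}{p}\Big(F_{ac}F_b{}^c-\frac{1}{2(p+1)}F_{ce}F^{ce}g_{ab}\Big).
\end{equation}
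They hold for \eqref{eq_MP} whenever $H$ is a positive harmonic function \cite{Mye87}.
We write $D$ for the Levi-Civita connection of $g$ and $R$ for its Riemann tensor.
The round metric on $\Sph$ is $\sigma$, its connection is $\nabla$, and capital indices refer to an analytic chart of $\Sph$.

\begin{definition}\label{def_extension}
A \emph{$C^k$ extension} of $(M,g)$ is a smooth manifold $\tilde M$ that contains $M$ as an open subset,
together with a $C^k$ Lorentzian metric that restricts to $g$.
A geodesic $\gamma:[0,b)\to M$ \emph{falls into $x_i$} if $x(\gamma(\tau))\to x_i$ as $\tau\to b$.
The extension is \emph{across the horizon at $x_i$} if some causal geodesic falling into $x_i$ has $b<\infty$
and continues past $b$ as a geodesic of $\tilde M$. The horizon is \emph{of class $C^k$} if such an extension exists.
\end{definition}

\begin{remark}\label{rem_all_extensions}
If $I$ is finite and $k\ge2$, then every connected $C^k$ extension with $\tilde M\ne M$ is across some horizon.
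Indeed, take $q\in\p M$ and a point $q'$ in its chronological past, within a convex neighbourhood.
If $q'\in M$, join $q'$ to $q$. Otherwise join a point of $M$ close to $q$ to $q'$.
Either way we get a timelike geodesic that leaves $M$ in finite proper time.
Along it $E=H^{-2}\dot t$ is constant and $|\dot x|^2\le E^2H^{2-2/p}$. Hence at a given distance from the
centres its remaining lifetime in $M$ is bounded from below, and so it falls into a centre.
\end{remark}

\noindent
In the rest of this section and in sections~\ref{sec_expansion} and~\ref{sec_criterion} we study a single horizon.
After a translation and a constant rescaling we may assume that $x_i=0$ and $m_i=1$. We write $x=r\omega$ and
$h=h_i$. Then
\begin{equation}\label{eq_local}
H=r^{-p}W,\qquad W:=1+r^ph,\qquad g=-H^{-2}dt^2+W^{2/p}\Big(\frac{dr^2}{r^2}+\sigma\Big).
\end{equation}
The constructions below apply to any function $h$ that is harmonic near $0$. We will compare $h$ with its regular part
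\begin{equation}\label{eq_hstar}
h^*:=\sum_{p\,\mid\,\ell}r^\ell Y_\ell ,
\end{equation}
which is also harmonic near $0$. A star on any quantity means that it is computed with $h^*$ in place of $h$.
We let $N\ge1$ be the smallest singular degree with $Y_N\ne0$, and we put $N=\infty$ if $h=h^*$.

For an integer $j$, the notation $O(r^j)$ stands for $r^j$ times a function that is real analytic in $(r,\omega)$ near $r=0$.
Such terms can be differentiated, and $O(r^\infty)$ means zero. For tensors the notation refers to the coordinate components.

\medskip
\noindent
We need to keep track of how remainders depend on $h$. Fix the constant $Y_0$ and a chart of $\Sph$.
Let $f$ be a quantity that depends on $h$ and is analytic in $(r,\omega)$ near $r=0$.
We call $f$ \emph{admissible} if its Taylor series in $r$ is a formal power series in the variables
\begin{equation}\label{eq_variables}
r^p\qquad\text{and}\qquad r^\ell\,\p_\omega^\alpha Y_\ell(\omega),\quad \ell\ge1,\ |\alpha|\ge0.
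\end{equation}
Here there are to be finitely many monomials of each order in $r$, and their coefficients are to be analytic functions
of $\omega$ that do not depend on $Y_1,Y_2,\dots$
The symbol $\A$ denotes an unspecified admissible quantity.
The function $h$ is admissible. Admissibility is preserved by sums, products, composition with analytic functions,
$\p_\omega$ and $r\p_r$. It is also preserved by $f\mapsto\int_0^rf\,dr/r$ when $f$ has no term of order zero.

\begin{lemma}\label{lem_admissible}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it_solve} Let $a$ and $b=(b_1,\dots,b_n)$ be admissible, where $a$ has no term of order zero, and let $\Psi$ be analytic.
If $f$ is an analytic solution of $r\p_rf=a+r^p\Psi(b,\p_\omega f)$ whose value at $r=0$ does not depend on $h$, then $f$ is admissible.
\item\label{it_change} Let $s=r(1+r^p\A)$ and $\theta=\omega+r^p\A$. Then an admissible $f$ is also admissible as a function of $(s,\theta)$, and
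$r^pf(r,\omega)=s^pf(s,\theta)+s^{2p}\A$.
\item\label{it_compare} If $f$ is admissible, then $f^*$ is analytic in $(r^p,\omega)$, and $f=f^*+O(r^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it_solve}, integrate the equation and iterate, starting from the value at $r=0$. The iterates are admissible,
and each step fixes at least one more order of the series.

For \ref{it_change}, the same kind of iteration gives $r=s(1+s^p\A)$ and $\omega=\theta+s^p\A$, with $\A$ admissible in $(s,\theta)$.
By Taylor's formula, $r^p=s^p+s^{2p}\A$ and $r^\ell\p^\alpha Y_\ell(\omega)=s^\ell\p^\alpha Y_\ell(\theta)+s^p\A$,
and the analytic coefficients also change by $s^p\A$. Substituting these in the series of $f$ gives the claim.

For \ref{it_compare}, note that passing from $h$ to $h^*$ deletes the monomials that contain a $Y_\ell$ of singular degree.
Each of these vanishes or has order at least $N$. The orders of the other monomials are divisible by $p$.
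\end{proof}

\noindent
A spherical harmonic of degree $\ell$ on $\Sph$ satisfies $\Delta Y_\ell=-\ell(\ell+p)Y_\ell$. Its trace-free Hessian is therefore
\begin{equation}\label{eq_hess}
\Hess Y_\ell=\nabla^2Y_\ell+\frac{\ell(\ell+p)}{p+1}\,Y_\ell\,\sigma .
\end{equation}

\begin{lemma}\label{lem_hess}
We have $\Hess Y_1=0$. If $\ell\ge2$ and $Y_\ell\ne0$, then $\Hess Y_\ell\neq0$ on a dense open subset of $\Sph$.
\end{lemma}

\begin{proof}
Put $\nu=\ell(\ell+p)$. The Ricci tensor of $\Sph$ is $p\,\sigma$, so Bochner's formula gives
\[
\int_\Sph|\Hess Y_\ell|^2=\frac{p}{p+1}\,\nu\,(\nu-p-1)\int_\Sph Y_\ell^2 .
\]
The factor $\nu-p-1$ is zero for $\ell=1$ and positive for $\ell\ge2$. Density follows from analyticity.
\end{proof}

\section{The singular expansion at a horizon}\label{sec_expansion}

\noindent
Here we construct Gaussian null coordinates and split $g$ and $F$ into analytic and singular parts.
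The coordinates are $(v,\lambda,\theta)$, and we always write
\[
s:=(p\lambda)^{1/p},\qquad\text{so that}\qquad \p_\lambda s^j=j\,s^{j-p}.
\]
The notation $O(s^j)$ refers to analyticity in $(s,\theta)$, while tensor components are taken with respect to $(v,\lambda,\theta)$.
All the components below are independent of $v$.

\begin{proposition}\label{prop_expansion}
There are coordinates $(v,\lambda,\theta)\in\R\times(0,\lambda_0)\times\Sph$ on the part of $M$ that lies over a punctured
neighbourhood of $0$, with the following properties. We have $g_{\lambda\lambda}=g_{\lambda A}=0$, $g_{\lambda v}=1$, and
\begin{align}
g&=2\,dv\,d\lambda+\sigma+O(s^p),\label{eq_g_leading}\\
F&=p\,dv\wedge d\lambda+(p+2)\,s\,d\lambda\wedge dY_1(\theta)+O(s^2).\label{eq_F_leading}
\end{align}
The fields $g^*$ and $F^*$, written in their own coordinates $(v,\lambda,\theta)$, are analytic at $\lambda=0$. Moreover
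\begin{equation}\label{eq_splitting}
g=g^*+\sum_{\ell\ge2,\ p\,\nmid\,\ell}c_\ell\,s^{p+\ell}\,\Hess Y_\ell(\theta)+O(s^{2p+N}),\qquad F=F^*+O(s^N),
\end{equation}
where
\[
c_\ell:=\frac{2(p+1)}{p\,\ell\,(\ell+p)} .
\]
\end{proposition}

\begin{proof}
\emph{The coordinate $v$.} We look for $v=t+T(r,\omega)$ with $g^{-1}(dv,dv)=0$, in the form
\[
T=-\frac{1}{p\,r^p}+\frac{p+1}{p}\,Y_0\log r+S(r,\omega),\qquad S(0,\omega)=0 .
\]
By \eqref{eq_local} it is enough to solve
\begin{equation}\label{eq_eikonal}
r\p_rT=r^{-p}Q,\qquad Q:=\big(W^{2+2/p}-r^{2p}|\nabla S|^2\big)^{1/2}.
\end{equation}
We can write $Q=1+\frac{p+1}{p}r^ph+r^{2p}\Phi(r^p,h,|\nabla S|^2)$ with $\Phi$ analytic. Then \eqref{eq_eikonal} becomes
\[
r\p_rS=\frac{p+1}{p}\,(h-Y_0)+r^p\,\Phi(r^p,h,|\nabla S|^2).
\]
The right-hand side is divisible by $r$. The Cauchy--Kovalevskaya theorem thus gives a unique analytic solution
near the compact set $\{0\}\times\Sph$. By Lemma~\ref{lem_admissible}\ref{it_solve} it is admissible, and so
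\begin{equation}\label{eq_S}
S=\frac{p+1}{p}\sum_{\ell\ge1}\frac{r^\ell}{\ell}\,Y_\ell+r^p\A,\qquad Q=1+r^p\A .
\end{equation}
For functions $f,f'$ of $(r,\omega)$ we have
\begin{equation}\label{eq_inverse}
\begin{aligned}
g^{-1}(dv,df)&=W^{-2/p}\big(r^{-p}Q\,r\p_rf+\nabla S\cdot\nabla f\big),\\
g^{-1}(df,df')&=W^{-2/p}\big(r\p_rf\;r\p_rf'+\nabla f\cdot\nabla f'\big).
\end{aligned}
\end{equation}

\smallskip
\noindent
\emph{The coordinates $\lambda$ and $\theta$.} We require $g^{-1}(dv,d\lambda)=1$ and $g^{-1}(dv,d\theta^A)=0$, that is,
\[
r\p_r\lambda=r^pQ^{-1}\big(W^{2/p}-\nabla S\cdot\nabla\lambda\big),\qquad
r\p_r\theta^A=-r^pQ^{-1}\,\nabla S\cdot\nabla\theta^A ,
\]
with $\lambda=0$ and $\theta^A=\omega^A$ at $r=0$. Again there are unique analytic solutions, and they are admissible.
The equation for $\theta^A$ is preserved by a change of chart, so uniqueness gives a globally defined map $\theta$ into $\Sph$.
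The equations show first that $\lambda=r^p\A$ and $\theta=\omega+r^p\A$. Inserting this and \eqref{eq_S} in their right-hand sides gives
\begin{equation}\label{eq_coordinates}
\lambda=\frac{r^p}{p}+r^{2p}\A,\qquad \theta=\omega-X+r^{2p}\A,\qquad
X:=\frac12\sum_{\ell\ge1}c_\ell\,r^{p+\ell}\,\nabla Y_\ell .
\end{equation}
In particular $s=r(1+r^p\A)$. Hence $(r,\omega)\mapsto(s,\theta)$ is an analytic diffeomorphism between neighbourhoods of
$\{0\}\times\Sph$, and Lemma~\ref{lem_admissible}\ref{it_change} applies to it.

\smallskip
\noindent
\emph{The metric.} By construction $g^{vv}=g^{vA}=0$ and $g^{v\lambda}=1$. If $q_{AB}$ is the inverse of the matrix $g^{AB}$, it follows that
\begin{equation}\label{eq_GNC}
g=2\,dv\,d\lambda-g^{\lambda\lambda}dv^2+q_{AB}\,(d\theta^A-g^{\lambda A}dv)(d\theta^B-g^{\lambda B}dv).
\end{equation}
From \eqref{eq_inverse} and \eqref{eq_coordinates} we get $g^{\lambda\lambda}=r^{2p}\A$, $g^{\lambda A}=r^{2p}\A$, and
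\begin{align*}
g^{AB}&=W^{-2/p}\,\sigma^{CE}(\omega)\,\p_C\theta^A\,\p_E\theta^B+r^{2p}\A\\
&=\sigma^{AB}(\theta)+(\mathcal L_X\sigma^{-1})^{AB}-\frac2p\,r^ph\,\sigma^{AB}+r^{2p}\A ,
\end{align*}
where $\mathcal L_X$ is the Lie derivative on $\Sph$ at fixed $r$. Thus $q=\sigma+\mathcal L_X\sigma+\frac2pr^ph\,\sigma+r^{2p}\A$.
Now $\mathcal L_X\sigma=\sum c_\ell r^{p+\ell}\nabla^2Y_\ell$ and $c_\ell\,\ell(\ell+p)/(p+1)=2/p$.
By \eqref{eq_hess}, the terms of degree $\ell\ge1$ combine to $c_\ell r^{p+\ell}\Hess Y_\ell$.
Lemma~\ref{lem_admissible}\ref{it_change} then gives
\begin{equation}\label{eq_g_admissible}
g=2\,dv\,d\lambda+\Big(1+\frac2p\,Y_0\,s^p\Big)\sigma+\sum_{\ell\ge1}c_\ell\,s^{p+\ell}\,\Hess Y_\ell(\theta)+s^{2p}\A .
\end{equation}
The term with $\ell=1$ vanishes by Lemma~\ref{lem_hess}. The claims about $g$ and $g^*$ follow from
\eqref{eq_GNC}, \eqref{eq_g_admissible} and Lemma~\ref{lem_admissible}\ref{it_compare}.

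\smallskip
\noindent
\emph{The Maxwell field.} Put $\rho=r^p/p$ and $\kappa=pW^{-1}-W^{-2}r\p_rW$, and let $d_\omega$ be the differential on $\Sph$. Then
\[
dt=dv-r^{-2p}Q\,d\rho-d_\omega S,\qquad d(H^{-1})=\kappa\,d\rho-r^{2p}W^{-2}d_\omega h ,
\]
and therefore
\[
F=\kappa\,dv\wedge d\rho+d\rho\wedge\big(QW^{-2}d_\omega h+\kappa\,d_\omega S\big)-r^{2p}W^{-2}(dv-d_\omega S)\wedge d_\omega h .
\]
These components are admissible. Since $\rho=\lambda+s^{2p}\A$ and $\omega=\theta+s^p\A$, we have
\[
d\rho=d\lambda+s^p\A,\qquad d\omega^A=d\theta^A+\A\,d\lambda+s^p\A .
\]
So the components of $F$ with respect to $(v,\lambda,\theta)$ are admissible too, and Lemma~\ref{lem_admissible}\ref{it_compare}
gives the claims that involve $F^*$. Finally, $p\ge2$ implies that $\kappa=p+O(r^2)$ and that
\[
QW^{-2}d_\omega h+\kappa\,d_\omega S=r\,dY_1+(p+1)\,r\,dY_1+O(r^2),
\]
by \eqref{eq_S}. This proves \eqref{eq_F_leading}.
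\end{proof}

\begin{remark}
For coaxial configurations the first terms of \eqref{eq_g_admissible} and \eqref{eq_F_leading} were found in \cite{CR07}
by computer algebra, and for general ones they were computed in \cite{Gow14}.
The point of \eqref{eq_splitting} is that it identifies the leading singular term however many multipoles vanish.
\end{remark}

\section{A criterion for extendibility}\label{sec_criterion}

\noindent
We now show that the terms singled out in Proposition~\ref{prop_expansion} are exactly the obstructions to extending the metric.
The following proposition contains Theorem~\ref{thm_criterion}.

\begin{proposition}\label{prop_criterion}
Let $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item\label{it_suff} If \eqref{eq_condition} holds, then there is a $C^k$ extension across the horizon.
In it $F$ extends continuously, and the field equations hold on both sides of the horizon.
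If $h=h^*$, then the extension is analytic.
\item\label{it_nec} If \eqref{eq_condition} fails, then the horizon is not of class $C^k$.
\item\label{it_maxwell} If $Y_1\ne0$, then there is no $C^2$ extension across the horizon in which $F$ extends as a $C^1$ form.
\end{enumerate}
\end{proposition}

\noindent
An arbitrary extension has no a priori relation to the coordinates $(v,\lambda,\theta)$.
The two are linked by the next lemma, whose proof we postpone to subsection~\ref{sec_geodesics}.

\begin{lemma}\label{lem_transfer}
Let $\tilde M$ be a $C^2$ extension in which a future directed causal geodesic falling into $0$ can be continued.
Let $Z$ be a tensor field on $M$ that extends continuously to $\tilde M$. Suppose that a component of $Z$
in the coordinates $(v,\lambda,\theta)$ has the form
\[
s^{-j}f(\theta)+O(s^{-j+1}),\qquad j\ge1,
\]
in every chart of $\Sph$, where $f$ is the corresponding component of a tensor field on $\Sph$.
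Then $f$ vanishes on a non-empty open subset of $\Sph$, which does not depend on the component.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_criterion}]
\ref{it_suff} We claim that $g-g^*=O(s^{pk+1})$. The sum in \eqref{eq_splitting} has this order, since its non-zero terms have
$\ell\ge p(k-1)+1$. The remainder $O(s^{2p+N})$ has this order for $k\le2$ because $N\ge1$, and for $k\ge3$ because $N\ge p(k-1)+1$.

All the derivatives of $g-g^*$ of order at most $k$ therefore tend to zero as $\lambda\to0$. Likewise $F-F^*\to0$.
Attach the region $\R\times(-\varepsilon,0]\times\Sph$ to $M$ by means of the coordinates $(v,\lambda,\theta)$,
and equip it with the analytic continuations of $g^*$ and $F^*$. For small $\varepsilon$ this gives a $C^k$ Lorentzian metric
and a continuous Maxwell field, and both are analytic if $h=h^*$.
The pair $(g^*,F^*)$ solves the field equations for $\lambda>0$, and by analyticity also for $\lambda\le0$.
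The identities $g_{\lambda\lambda}=g_{\lambda A}=0$ and $g_{\lambda v}=1$ hold on both sides. Hence the $\lambda$-coordinate lines are null geodesics,
and they cross the horizon.

\smallskip
\noindent
For \ref{it_nec} and \ref{it_maxwell}, suppose that the extension exists. Condition \eqref{eq_condition} is empty for $k=1$, so the extension is at least $C^2$.
The map $t\mapsto-t$ preserves $g$ and changes the sign of $F$. We may thus assume that the geodesic in Definition~\ref{def_extension} is future directed.
By \eqref{eq_g_leading}, the Christoffel symbols $\Gamma$ of $g$ are $O(1)$.

We begin with the dipole. Equation \eqref{eq_F_leading} gives
\begin{equation}\label{eq_DF}
D_\lambda F_{\lambda A}=\p_\lambda F_{\lambda A}+O(1)=(p+2)\,s^{1-p}\,\p_AY_1+O(s^{2-p}).
\end{equation}
By \eqref{eq_Einstein} the Ricci tensor is $O(1)$. Since $g_{\lambda A}=0$, equations \eqref{eq_g_leading} and \eqref{eq_F_leading} also give
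\[
\Ric_{\lambda A}=\frac{p+1}{p}\,F_{\lambda v}F_{A\lambda}+O(s^2)=(p+1)(p+2)\,s\,\p_AY_1+O(s^2).
\]
It follows that
\begin{equation}\label{eq_DRic}
D_\lambda\Ric_{\lambda A}=(p+1)(p+2)\,s^{1-p}\,\p_AY_1+O(s^{2-p}).
\end{equation}
If $Y_1\ne0$, then $dY_1$ vanishes at only two points. Lemma~\ref{lem_transfer} and \eqref{eq_DF} show that $DF$ does not extend continuously, which proves \ref{it_maxwell}.
In the same way \eqref{eq_DRic} shows that $D\Ric$ does not extend continuously. This proves \ref{it_nec} when $k\ge3$ and $Y_1\ne0$.

In the remaining case there is a smallest singular degree $L\ge2$ with $Y_L\ne0$, it satisfies $L<p(k-1)$, and either $k=2$ or $Y_1=0$.
If $k=2$ then $L<p$, and if $Y_1=0$ then $N=L$. In both cases $2p+N\ge p+L+1$, so that \eqref{eq_splitting} reads
\begin{equation}\label{eq_first_term}
g=g^*+c_L\,s^{p+L}\,\Hess Y_L+O(s^{p+L+1}).
\end{equation}
A derivative in $\lambda$ lowers the order by $p$, and the other derivatives do not lower it. Hence $\Gamma=\Gamma^*+O(s^L)$ and $R=R^*+O(s^{L-p})$.
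The Riemann tensor is a linear combination of second derivatives of $g$ plus terms that are quadratic in $\Gamma$.
As $g_{\lambda\lambda}=g_{\lambda A}=0$, only one second derivative enters $R_{\lambda A\lambda B}$, and
\[
R_{\lambda A\lambda B}=R^*_{\lambda A\lambda B}-\tfrac12\,\p_\lambda^2(g-g^*)_{AB}+O(s^L).
\]
Each covariant derivative is a coordinate derivative plus products with $\Gamma$. By induction on $j$ we obtain
$D^jR=(D^jR)^*+O(s^{L-(j+1)p})$ and
\[
(D^jR)_{\lambda\cdots\lambda\,\lambda A\lambda B}=(D^jR)^*_{\lambda\cdots\lambda\,\lambda A\lambda B}
-\tfrac12\,\p_\lambda^{j+2}(g-g^*)_{AB}+O(s^{L-jp}).
\]
The starred term is $O(1)$. We take $j=k-2$ and put $n=p(k-1)-L\ge1$. By \eqref{eq_first_term}, the component above equals
\[
-\frac{c_L}{2}\prod_{a=0}^{k-1}\big(L+p-ap\big)\;s^{-n}\,(\Hess Y_L)_{AB}+O(s^{-n+1}).
\]
The product is not zero, because $p\nmid L$. The tensor $D^{k-2}R$ extends continuously to any $C^k$ extension, so
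Lemma~\ref{lem_transfer} shows that $\Hess Y_L$ vanishes on an open set. This contradicts Lemma~\ref{lem_hess}.
\end{proof}

\subsection{Geodesics falling into a centre}\label{sec_geodesics}
We still have to prove Lemma~\ref{lem_transfer}. The first step is to check that every infalling geodesic
reaches the hypersurface $\lambda=0$, and that it does so transversally.

\begin{lemma}\label{lem_geodesic}
Let $\gamma:[0,b)\to M$ be a future directed causal geodesic that falls into $0$. Then $b<\infty$.
In the coordinates $(v,\lambda,\theta)$ both $\gamma$ and $\dot\gamma$ have finite limits as $\tau\to b$, and the limit of $\dot\lambda$ is negative.
\end{lemma}

\begin{proof}
Scale the affine parameter so that the conserved energy is $H^{-2}\dot t=1$, and let $g(\dot\gamma,\dot\gamma)=-\mu^2$.
Put $z=\log r$, $P=W^{2/p}\dot z$ and $J=W^{2/p}\dot\omega$. By \eqref{eq_local},
\begin{equation}\label{eq_energy}
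P^2+|J|^2=V:=r^{-2p}W^{2+2/p}-\mu^2W^{2/p}.
\end{equation}
The geodesic is a trajectory of the Hamiltonian $\frac12W^{-2/p}(P^2+|J|^2-V)$ on its zero level. Thus
\[
\dot P=\tfrac12W^{-2/p}\,\p_zV,\qquad \nabla_\tau J=\tfrac12W^{-2/p}\,\nabla V .
\]
Here $\p_zV=-2p\,r^{-2p}(1+O(r^p))$. Also $\nabla V=O(r^{1-p})$, since $\nabla W=O(r^{p+1})$.

For $\tau$ close to $b$ the function $P$ is decreasing. Since $z\to-\infty$, it is eventually negative, and we can use $z$ as the parameter.
Then $d(P^2)/dz=\p_zV$, which gives $P=-r^{-p}(1+o(1))$. It follows that
\[
|\nabla_zJ|=\frac{|\nabla V|}{2|P|}\le Ce^z,\qquad \Big|\frac{d\omega}{dz}\Big|\le C|J|e^{pz},\qquad \Big|\frac{d\tau}{dz}\Big|\le Ce^{pz}.
\]
Hence $J$ is bounded, both $\omega$ and $J$ converge, and $b<\infty$. In particular $\dot\omega$ converges. For $\rho=r^p/p$ we have
$\dot\rho=r^pW^{-2/p}P\to-1$.

Next, by \eqref{eq_eikonal},
\[
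\dot v=H^2+W^{-2/p}\big(r^{-p}QP+\nabla S\cdot J\big).
\]
Write $K=W^{2/p}H^2$, which tends to infinity. Then $(r^{-p}Q)^2=K-|\nabla S|^2$, and \eqref{eq_energy} says that $P^2=K-\mu^2W^{2/p}-|J|^2$.
Since $\nabla S\to0$ and $P<0$, we get $r^{-p}QP=-K+\frac12(\mu^2+|J|^2)+o(1)$. The term $H^2$ cancels, and $\dot v$ converges.
So does $v$, as $b<\infty$.

Finally, by \eqref{eq_coordinates}, the Jacobian matrix of $(\rho,\omega)\mapsto(\lambda,\theta)$ tends to the identity as $r\to0$.
Thus $\dot\theta$ converges and $\dot\lambda\to-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_transfer}]
Let $\gamma$ be the geodesic that can be continued. By Lemma~\ref{lem_geodesic} it tends to a point $(v_0,0,\theta_0)$,
and $\dot\lambda<0$ on a final segment $0\le\lambda\le\lambda_1$, which we may take to lie over one chart of $\Sph$.
Use $\lambda$ as the parameter on this segment. The geodesic equations become a first order system for
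$(\tau,v,\theta,\dot v,\dot\lambda,\dot\theta)$. Since $\Gamma=O(1)$, its right-hand side is continuous on $0\le\lambda\le\lambda_1$,
and it is uniformly Lipschitz in the unknowns near $\gamma$. The solutions therefore depend continuously on their values at $\lambda=0$.

Replace $\theta_0$ by a nearby point $\theta_1$, and keep the other values at $\lambda=0$ fixed. We obtain a geodesic $\gamma_1$ of $M$ that tends to $(v_0,0,\theta_1)$.
Its position and velocity at $\lambda=\lambda_1$, and its affine length, are close to those of the final segment of $\gamma$.
The geodesic flow of the $C^2$ metric on $\tilde M$ has an open domain. Hence $\gamma_1$ also continues in $\tilde M$, for all $\theta_1$ in a neighbourhood of $\theta_0$.

Choose a parallel frame along the continued geodesic. The components of $Z$ in this frame are bounded along $\gamma_1$, because $Z$ is continuous on $\tilde M$.
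In the coordinates $(v,\lambda,\theta)$, the frame and its dual coframe solve linear equations with bounded coefficients on a finite interval, so they are bounded too.
Thus all the coordinate components of $Z$ are bounded along $\gamma_1$. This forces $f(\theta_1)=0$.
\end{proof}

\section{Singular and smooth horizons}\label{sec_singular}

\noindent
Proposition~\ref{prop_criterion} reduces our problem to one about the potential \eqref{eq_H}.
We return to the original positions and masses. The multipole $Y_\ell$ at $x_i$ vanishes if and only if
the tensor $\p^\ell h_i(x_i)$ of Euclidean derivatives of order $\ell$ vanishes.

\subsection{Finding a singular horizon}
The multipoles at a single centre can be cancelled by the other black holes. The following identity shows that those of
degrees two and three cannot be cancelled at all the centres at once.

\begin{lemma}\label{lem_sum_rule}
For every finite configuration,
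\begin{multline}\label{eq_sum_rule}
\sum_i m_i\Big(2\,\p^3h_i(x_i)[x_i,x_i,x_i]+3(p+2)\,\p^2h_i(x_i)[x_i,x_i]\Big)\\
=p(p+1)(p+2)\sum_{i<j}\frac{m_im_j}{|x_i-x_j|^p}.
\end{multline}
\end{lemma}

\begin{proof}
Let $G(z)=|z|^{-p}$, and for $x\ne y$ define
\[
K(x,y):=2\,\p^3G(x-y)[x,x,x]+3(p+2)\,\p^2G(x-y)[x,x].
\]
The left-hand side of \eqref{eq_sum_rule} equals $\sum_{i\ne j}m_im_jK(x_i,x_j)$.
Put $z=x-y$, $A=\p^3G(z)$ and $B=\p^2G(z)$. Euler's identity for homogeneous functions gives
\[
A[z,\cdot,\cdot]=-(p+2)B,\qquad A[z,z,z]=-p(p+1)(p+2)\,G(z).
\]
From the first of these we get
\[
A[x,x,y]=A[x,x,x]+(p+2)B[x,x],\qquad A[x,y,y]=A[y,y,y]-(p+2)B[y,y].
\]
Expanding $A[x-y,x-y,x-y]$ and inserting these two formulas, we find that
\[
-A[z,z,z]=2A[x,x,x]+3(p+2)B[x,x]-2A[y,y,y]+3(p+2)B[y,y].
\]
Since $\p^3G$ is odd and $\p^2G$ is even, the right-hand side is $K(x,y)+K(y,x)$. Hence
\[
K(x,y)+K(y,x)=p(p+1)(p+2)\,G(x-y),
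\]
and summing over the pairs of centres gives \eqref{eq_sum_rule}.
\end{proof}

\noindent
We can now exhibit a non-zero singular coefficient in every finite configuration.

\begin{proposition}\label{prop_finite}
Suppose that there are finitely many, and at least two, centres. Then $Y_1\ne0$ at every vertex of their convex hull.
Moreover, there is a centre at which $Y_2\ne0$ or $Y_3\ne0$.
\end{proposition}

\begin{proof}
If $x_i$ is a vertex, then there is a vector $e$ with $e\cdot(x_j-x_i)>0$ for all $j\ne i$. Thus
\[
e\cdot\p h_i(x_i)=p\sum_{j\ne i}m_j\,\frac{e\cdot(x_j-x_i)}{|x_j-x_i|^{p+2}}>0 .
\]
The second claim holds because the right-hand side of \eqref{eq_sum_rule} is positive.
\end{proof}

\noindent
Theorem~\ref{thm_main}(a) follows from the first claim and Proposition~\ref{prop_criterion}.
If $d\ge7$, then $p\ge4$, and condition \eqref{eq_condition} with $k=2$ requires that $Y_2=Y_3=0$.
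So the second claim gives Theorem~\ref{thm_main}(b).

\begin{remark}\label{rem_hyperplane}
Suppose that there are at least two centres and that they lie in a hyperplane with unit normal $e$. Then
\[
\p^2h_i(x_i)[e,e]=-p\sum_{j\ne i}m_j|x_j-x_i|^{-p-2}<0
\]
at every centre. For $d\ge6$ none of the horizons is then of class $C^2$.
If the configuration is finite, Remark~\ref{rem_all_extensions} shows that $(M,g)$ has no proper connected $C^2$ extension at all.
In the same way, for every $d\ge5$, finitely many and at least two centres in convex position give a spacetime with no proper connected $C^3$ extension.
This includes the two black holes in dimension five considered in \cite[Section~5]{CR07}.
\end{remark}

\subsection{Smooth horizons}
We turn to the regularity of a single horizon, and we allow infinitely many centres.
The next proposition gives parts (a) and (b) of Theorem~\ref{thm_smooth}.

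\begin{proposition}\label{prop_smooth}
Suppose that there are at least two centres. The horizon at $x_i$ is smooth if and only if $d=5$ and the configuration
is invariant under $x\mapsto2x_i-x$, and it is then analytic. All the horizons are smooth if and only if $d=5$ and the configuration is a
two-sided infinite chain of equally spaced centres with $m_{j+2}=m_j$.
\end{proposition}

\begin{proof}
Let $x_i=0$. By Proposition~\ref{prop_criterion}, the horizon is smooth if and only if $Y_\ell=0$ for all singular $\ell$, and it is then analytic.

Let $p\ge3$, and suppose that the horizon is smooth. Let $\delta e$, with $|e|=1$ and $\delta>0$, be a centre nearest to $0$, and let $m$ be its mass.
For $j\ne i$ put $w_j=|x_j|\exp(\sqrt{-1}\,\alpha_j)$, where $\alpha_j\in[0,\pi]$ is the angle between $e$ and $x_j$. The function
\[
f(u):=1+\sum_{j\ne i}\frac{m_j}{|x_j|^p}\Big(1-\frac{u}{w_j}\Big)^{-p/2}\Big(1-\frac{u}{\overline{w_j}}\Big)^{-p/2}
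\]
is holomorphic for $|u|<\delta$, and it equals $h_i(ue)$ for real $u$. Its Taylor series is therefore $\sum Y_\ell(e)u^\ell$.
By our assumption, $f(\zeta u)=f(u)$ with $\zeta=\exp(2\pi\sqrt{-1}/p)$.

Let $0<u<\delta$. All the terms of $f(u)$ are positive, so $f(u)\ge m(\delta-u)^{-p}$.
On the other hand, $|1-\zeta u/w_j|\ge1-u/\delta$. The argument of $\zeta u/\overline{w_j}$ lies in $[2\pi/p,\pi+2\pi/p]$.
As $p\ge3$, this is a compact subinterval of $(0,2\pi)$, and hence $|1-\zeta u/\overline{w_j}|\ge c$ for a constant $c>0$ that depends only on $p$. It follows that
\[
|f(\zeta u)|\le1+c^{-p/2}\,(1-u/\delta)^{-p/2}\sum_{j\ne i}\frac{m_j}{|x_j|^p}.
\]
The two bounds contradict each other as $u\to\delta$. So no horizon is smooth when $d\ge6$.

Let $p=2$. The singular degrees are the odd ones, so the horizon is smooth if and only if $h_i(x)=h_i(-x)$ near $0$.
By analytic continuation this identity then holds off the discrete set $\{\pm x_j\}$. Comparing the poles, we see that it is equivalent
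to the invariance of the centres and the masses under $x\mapsto-x$.

Finally, suppose that $p=2$ and that the configuration is invariant under the point reflection in each centre.
Then it is invariant under all the translations by $2(x_j-x_l)$. If two of these vectors were linearly independent, there would be a
lattice of rank two of centres with equal masses, and the series $\sum m_j|x-x_j|^{-2}$ would diverge.
So the centres form a discrete periodic subset of a line. The reflection in a centre exchanges its two neighbours, which are thus at equal distances from it and have equal masses.
Conversely, such a chain is invariant under all these reflections, and its series converges.
\end{proof}

\noindent
Any finite number of the conditions in \eqref{eq_condition} can nevertheless be met at one centre. This gives Theorem~\ref{thm_smooth}(c).

\begin{proposition}\label{prop_design}
Let $d\ge5$ and $k\ge2$. There is a finite configuration with at least two centres, one of them at $0$, in which the horizon at $0$ is of class $C^k$.
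\end{proposition}

\begin{proof}
By a theorem of Seymour and Zaslavsky \cite{SZ84}, there is a finite set $\{y_1,\dots,y_n\}\subset\Sph$ over which every polynomial of degree at most $p(k-1)$
has the same average as over $\Sph$. Place unit masses at $0$ and at the points $y_j$. For $\ell\ge1$ the multipoles at $0$ are
\[
Y_\ell(\omega)=\sum_{j=1}^nC_\ell^{p/2}(\omega\cdot y_j),
\]
where $C^{p/2}_\ell$ is the Gegenbauer polynomial. The function $y\mapsto C^{p/2}_\ell(\omega\cdot y)$ is a spherical harmonic of degree $\ell$, so its average is zero.
Hence $Y_\ell=0$ for $1\le\ell\le p(k-1)$, and \eqref{eq_condition} holds.
\end{proof}

\section{Relation to black hole uniqueness and open problems}\label{sec_open}

\noindent
The classification of asymptotically flat static Einstein--Maxwell black holes in dimension $d\ge5$ has two branches.
When the mass exceeds the absolute value of the charge, the solution is a Reissner--Nordstr\"om black hole \cite{GIS02,KL18}.
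When they are equal, Lucietti \cite{Luc21} showed that it is given by \eqref{eq_MP} and \eqref{eq_H} with finitely many centres.
His hypotheses deliberately allow a horizon of low regularity, so as to include the known multi-black holes.

Theorem~\ref{thm_main} shows that low regularity is the only way in which more than one black hole can occur.
Among the spacetimes covered by these classification results, those whose metric is $C^3$ across the whole horizon
have a connected horizon and belong to the Reissner--Nordstr\"om family. For $d\ge7$ a $C^2$ metric is enough for this conclusion.
The corresponding statement is false for $d=4$ by \cite{HH72}.

The mechanism is a mismatch of exponents. The multipole of degree $\ell$ scales like $\lambda^{\ell/p}$, and these powers are all integers only when $p=1$.
Non-integer exponents of the same kind are behind the singular horizons of extremal black holes with a cosmological constant found in \cite{HKS23}.

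\subsection{Open questions}
Two natural problems are not settled by our arguments.

\begin{itemize}
\item Is there a finite configuration with at least two centres in dimension $d=6$ whose horizons are all of class $C^2$?
By Theorem~\ref{thm_criterion} this asks for positive masses in $\R^5$ with $\p^2h_i(x_i)=0$ at every centre.
Lemma~\ref{lem_sum_rule} does not exclude this, since the degree three is not singular when $p=3$.
By Remark~\ref{rem_hyperplane} the centres would have to span $\R^5$ affinely, and by Theorem~\ref{thm_main}(a) the Maxwell field would not be $C^1$.

\item What is the optimal H\"older class below $C^2$? If $L<p$ is the smallest degree $L\ge2$ with $Y_L\ne0$, then by \eqref{eq_first_term}
the extension that we constructed is $C^{1,L/p}$. Lemma~\ref{lem_transfer} relies on the curvature and on the uniqueness of geodesics in $\tilde M$,
so it does not show that this exponent is the best possible.
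\end{itemize}

\begin{thebibliography}{BHKT94}

\bibitem[BHKT94]{BHKT94} D.~R. Brill, G.~T. Horowitz, D.~Kastor and J.~Traschen,
\emph{Testing cosmic censorship with black hole collisions}, Phys. Rev. D \textbf{49} (1994), 840.

\bibitem[CR07]{CR07} G.~N. Candlish and H.~S. Reall,
\emph{On the smoothness of static multi-black hole solutions of higher-dimensional Einstein--Maxwell theory},
Class. Quantum Grav. \textbf{24} (2007), 6025. arXiv:0707.4420.

\bibitem[GHT95]{GHT95} G.~W. Gibbons, G.~T. Horowitz and P.~K. Townsend,
\emph{Higher-dimensional resolution of dilatonic black hole singularities}, Class. Quantum Grav. \textbf{12} (1995), 297.

\bibitem[GIS02]{GIS02} G.~W. Gibbons, D.~Ida and T.~Shiromizu,
\emph{Uniqueness of (dilatonic) charged black holes and black $p$-branes in higher dimensions}, Phys. Rev. D \textbf{66} (2002), 044010.

\bibitem[Gow14]{Gow14} C.~N. Gowdigere,
\emph{On the smoothness of horizons in the most generic multi center black hole and membrane solutions}, arXiv:1407.5338.

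\bibitem[GKRS14]{GKRS14} C.~N. Gowdigere, A.~Kumar, H.~Raj and Y.~K. Srivastava,
\emph{On the smoothness of multi center coplanar black hole and membrane horizons}, arXiv:1401.5189.

\bibitem[HH72]{HH72} J.~B. Hartle and S.~W. Hawking,
\emph{Solutions of the Einstein--Maxwell equations with many black holes}, Comm. Math. Phys. \textbf{26} (1972), 87.

\bibitem[HKS23]{HKS23} G.~T. Horowitz, M.~Kolanowski and J.~E. Santos,
\emph{Almost all extremal black holes in AdS are singular}, J. High Energy Phys. \textbf{01} (2023), 162.

\bibitem[KIMT14]{KIMT14} M.~Kimura, H.~Ishihara, K.~Matsuno and T.~Tanaka,
\emph{A simple diagnosis of non-smoothness of black hole horizon: Curvature singularity at horizons in extremal Kaluza--Klein black holes}, arXiv:1407.6224.

\bibitem[KL18]{KL18} H.~K. Kunduri and J.~Lucietti,
\emph{No static bubbling spacetimes in higher dimensional Einstein--Maxwell theory}, Class. Quantum Grav. \textbf{35} (2018), 054003. arXiv:1712.02668.

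\bibitem[Luc21]{Luc21} J.~Lucietti,
\emph{All higher-dimensional Majumdar--Papapetrou black holes}, Ann. Henri Poincar\'e \textbf{22} (2021), 2437. arXiv:2009.05358.

\bibitem[Maj47]{Maj47} S.~D. Majumdar,
\emph{A class of exact solutions of Einstein's field equations}, Phys. Rev. \textbf{72} (1947), 390.

\bibitem[Mye87]{Mye87} R.~C. Myers,
\emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D \textbf{35} (1987), 455.

\bibitem[Pap47]{Pap47} A.~Papapetrou,
\emph{A static solution of the equations of the gravitational field for an arbitrary charge distribution}, Proc. Roy. Irish Acad. A \textbf{51} (1947), 191.

\bibitem[SZ84]{SZ84} P.~D. Seymour and T.~Zaslavsky,
\emph{Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. \textbf{52} (1984), 213.

\bibitem[Wel95]{Wel95} D.~L. Welch,
\emph{On the smoothness of the horizons of multi-black hole solutions}, Phys. Rev. D \textbf{52} (1995), 985. arXiv:hep-th/9502146.

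\end{thebibliography}

\end{document}
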